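\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\vlo}{v^{\rm lo}}
\newcommand{\vhi}{v^{\rm hi}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Optimal Transport Iteration for\\Generated Jacobian Equations:\\[2mm]
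Global Convergence at a Rate Independent of the Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
Generated Jacobian equations, unlike optimal transport, have no known convex
variational principle. We show that their second boundary value problem can
nevertheless be solved by a small number of convex transport problems. The
iteration converges from every admissible initial guess and uses no
information about the solution. The target may be any probability measure.
For every nondegenerate generator, an illumination error $\eps$ is reached
after $O(\eps^{-1}\log(1/\eps))$ transport problems. Under a barrier
condition, convergence is geometric at a rate independent of the target, and
$O(\log^2(1/\eps))$ transport problems suffice. The barrier exists under
Loeper's condition on $G$-convex sources. It also exists for near-field
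reflectors with a circular aperture and a planar receiver, including those
that violate the Ma--Trudinger--Wang condition.
\end{abstract}

\section{Introduction}
A generated Jacobian equation (GJE) asks for a potential whose contact map
carries one given measure onto another~\cite{Trudinger}. Let $G(x,y,z)$ be a
generator, with source point $x\in\Omega$, target point $y\in\Lambda$, and a
scalar parameter $z$. A potential $u$ determines a map $T$ through
$u=G(x,T,z)$ and $\nabla u=G_x(x,T,z)$. For densities $f$ and $g$, the second
boundary value problem is
\begin{equation}
 \det(\nabla^2u-G_{xx})=|\det E|\,\frac{f}{g(T)},\qquad T(\Omega)=\Lambda,
 \qquad E=G_{xy}-\frac{G_{xz}\otimes G_y}{G_z}.
\end{equation}
We use the weak form, which makes sense for any target measure $\nu$. Given a
function $v$ on the target, put
\begin{equation}
 u_v(x)=\max_y G(x,y,v_y),
\end{equation}
and let $T_v(x)$ be the maximizer. With $\mu=f\dd x$, the problem is to find
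$v$ such that
\begin{equation}
 (T_v)_\#\mu=\nu.\label{eq:weak}
\end{equation}
In optics, $u_v$ describes a mirror or lens, and $(T_v)_\#\mu$ is the
illumination it produces.

If $G=-c(x,y)-z$, then \eqref{eq:weak} is the optimality condition of the
convex Kantorovich functional. This structure underlies the Sobolev gradient
methods for optimal transport and far-field reflectors
\cite{JacobsLeger,BaoZhang,KimEtAl}. It is lost for near-field problems, whose
linearization contains a nonsymmetric drift. The relation between optical
design and mass transport is examined in \cite{GrafOliker,Mingazov}. Weak
solutions are regular under conditions of Ma--Trudinger--Wang (MTW) type and
convexity of the domains \cite{GuillenKitagawa,Rankin}. Otherwise they may be
singular, even for smooth data \cite{Loeper,KarakhanyanWang}.

For a target with $N$ points, coordinatewise mass adjustment converges
\cite{KochenginOliker,AbedinGutierrez}, with step bounds that grow with $N$
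and $1/\eps$. The damped Newton method of \cite{GMT} converges linearly at a
rate that depends on the target. Least squares methods and monotone
discretizations are studied in \cite{Romijn,Monotone}. Near-field designs are
also computed by solving a sequence of simpler frozen problems
\cite{Meyron,Feng}; we know of no global convergence proof for these
procedures. Zhang and Zhang~\cite{ZZ} correct the potential by a fixed
symmetric solve, namely a shifted Poisson problem, and prove geometric
convergence. Their theorem is local, requires a smooth solution, and uses a
boundary weight computed from that solution. They leave open discrete
targets, rough densities, and a method that needs no reference solution.

This paper gives an iteration that is globally convergent, needs no reference
solution, and accepts every target. The symmetric solve is an optimal
transport problem with a frozen cost. It is applied on finitely many target
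patches, whose size does not depend on the resolution. For every
nondegenerate generator, the mass error falls below $\eps$ within $C/\eps$
patch corrections. If the generator admits a barrier, the error after $n$
corrections is at most $Cq^n$. Here $C$ and $q<1$ do not depend on the number,
positions, or masses of the target points. Each correction costs a
logarithmic number of transport problems. In the presence of a barrier, a GJE
is therefore no harder than optimal transport with a general cost, up to two
logarithmic factors.

The proof rests on two facts. First, the drift is controlled by the
Kantorovich duality gap, with a constant that is small on small patches, even
if the solution is singular. Second, when all parameters move in one
direction, the displacement of mass is bounded by a telescoping sum.

Several ingredients are borrowed. One-sided parameter changes go back to
\cite{KochenginOliker}, monotone iteration on overlapping subdomains to
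\cite{Lions}, and a decreasing slack to scaling methods for assignment
\cite{Bertsekas}. The derivative of the cell masses is computed in \cite{GMT}.
The two test functions in Proposition~\ref{prop:stab} follow
\cite{DroniouGallouet,BoccardoGallouet}. Lemma~\ref{lem:weighted} is a
weighted relative of an estimate for convex functions in \cite{CDM}, and the
exponential barrier in Proposition~\ref{prop:loeper} is modeled on
\cite{JiangTrudinger}.

Section~\ref{sec:algorithm} introduces the iteration and the main results.
Global convergence is proved in Section~\ref{sec:global}.
Section~\ref{sec:transport} expresses each correction through transport
problems, and Section~\ref{sec:inner} bounds their number.
Section~\ref{sec:examples} constructs barriers, and
Section~\ref{sec:conclusion} records what remains open.

\section{The patch iteration and global convergence}\label{sec:algorithm}

\subsection{Structural assumptions}
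Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain with
outward normal $\nn$. The probability measure $\mu=f\dd x$ has a Lipschitz
density that is positive on $\overline\Omega$. The set $\Lambda\subset\R^d$ is
compact. We scale the parameter range to $I=[-1,1]$.

\begin{assumption}[Nondegenerate generator]\label{ass:G}
The function $G$ is smooth near $\overline\Omega\times\Lambda\times I$. On this
set, $G_z<0$, $\det E\ne0$, and $(y,z)\mapsto(G,G_x)$ is injective for each
$x$.
\end{assumption}

This is assumed throughout. Write $p=G_x(x,y,z)$, and let a prime denote
evaluation at $(x,y',z')$. By compactness,
\begin{equation}
 |y-y'|+|z-z'|\le C\bigl(|G-G'|+|p-p'|\bigr).\label{eq:twist}
\end{equation}
Extend $G(\cdot,\cdot,0)$ and $\log(-G_z)$ to smooth compactly supported
functions. Then $G$ is defined everywhere, its derivatives of each positive
order are bounded, and $G_z\le-c<0$.

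An initial guess $v^0:\Lambda\to I$ is \emph{admissible} if
\begin{equation}
 G(x,y,1)<G(x,y',v^0_{y'})<G(x,y,-1)
 \quad\text{for all }x\in\overline\Omega,\ y,y'\in\Lambda.\label{eq:adm}
\end{equation}
This says only that the parameter range is long enough. If a generator is
nondegenerate for all $z\in\R$ and $G(x,y,\cdot)$ has range $\R$, every bounded
guess is admissible after rescaling $z$.

The next condition is needed only for the geometric rate.

\begin{assumption}[Barrier]\label{ass:B}
There are Lipschitz maps $\varphi:\Lambda\times I\to\R$ and
$X:\overline\Omega\times\Lambda\times I\to\R^d$, and $c_0>0$, such that
\begin{equation}
 \varphi'-\varphi-X\cdot(p'-p)\ge c_0|p'-p|^2\ \text{ whenever }G=G',
 \qquad X\cdot\nn\le-c_0\ \text{ a.e.\ on }\partial\Omega.
\end{equation}
\end{assumption}

Thus $\varphi$ is uniformly convex as a function of the slope $p$, and its
gradient points into $\Omega$. For $G=x\cdot y-z$ and a convex domain
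containing the origin, one can take $\varphi=\epsilon|y|^2-z$ and
$X=2\epsilon y-x$ with $\epsilon$ small. Section~\ref{sec:examples} treats
Loeper's condition and near-field reflectors.

\subsection{The patch correction}
We first take a probability measure $\nu=\sum_{y\in\Lambda_N}\nu_y\delta_y$ on
a set $\Lambda_N\subset\Lambda$ of $N$ points. Let $\nu_{\min}>0$ be the
smallest mass, and let $s\in(0,1]$ be a lower bound for the distances between
the points. For $v\in I^{\Lambda_N}$, define the cell masses
\[
 M_y(v)=\mu\{T_v=y\},\qquad M_A(v)=\sum_{y\in A}M_y(v).
\]
By \eqref{eq:twist}, two of the functions $G(\cdot,y,v_y)$ agree only on a
hypersurface. Hence $T_v$ is defined almost everywhere and $M$ is continuous.
Equation \eqref{eq:weak} reads $M(v)=\nu$. We write $|\cdot|_1$,
$|\cdot|_\infty$, and $\ip\cdot\cdot$ for the norms and the pairing on
$\R^{\Lambda_N}$. All other operations on vectors are componentwise.

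Given a signed slack $\delta$ with $0<|\delta|\le1/16$, set
\begin{equation}
 \varsigma=\operatorname{sgn}\delta,\quad \beta=(1+\delta)\nu,\quad
 e(v)=\bigl(\varsigma(M(v)-\beta)\bigr)_+,\quad
 \bar e(v)=\bigl(\varsigma(\beta-M(v))\bigr)_+.
\end{equation}
We call $e$ the excess and $\bar e$ the spare capacity. Conservation of mass
gives
\begin{equation}
 |\bar e(v)|_1=|e(v)|_1+|\delta|.\label{eq:balance}
\end{equation}

Fix $r>0$ and cover $\Lambda$ by finitely many balls $B_{r/2}(y_0)$ with
centers in $\Lambda$. The patch with center $y_0$ is
$P=\Lambda_N\cap B_r(y_0)$. For the current vector $v$, put $\omega=\nu$ if
$\delta>0$ and $\omega=\max\{\nu,M(v)\}$ if $\delta<0$. Write
$|k|_\omega^2=\sum_y\omega_yk_y^2$, and define
\begin{equation}
 \Kcal=\{z\in I^{\Lambda_N}:z=v\text{ off }P,\ \varsigma(z-v)\ge0\},\qquad
 \Psi(z)=\ip\beta z+\tfrac12|z-v|_\omega^2.
\end{equation}
The patch problem is to find $z^*\in\Kcal$ with
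\begin{equation}
 \ip{\nabla\Psi(z^*)-M(z^*)}{z-z^*}\ge0\quad\text{for all }z\in\Kcal.
 \label{eq:patch}
\end{equation}
A solution exists by Brouwer's theorem. A \emph{$\gamma$-correction} of $v$ is
any vector $v^+$ lying between $v$ and a solution $z^*$, such that
\begin{equation}
 |v^+-z^*|_\infty+|M(v^+)-M(z^*)|_1\le\gamma.\label{eq:gamma}
\end{equation}

\begin{algorithm}[H]
\caption{Patch iteration}\label{alg:outer}
\begin{algorithmic}[1]
\Require Target $\nu$, radius $r$, admissible initial guess $v=v^0$.
\For{phase $i=0,1,2,\ldots$}
 \State $\delta\gets(-2)^{-i}/16$, \ $j\gets1$.
 \While{$|e(v)|_1>|\delta|/16$}
  \State Choose a center $y_0$ for which $B_{r/2}(y_0)$ contains the most excess.
  \State Replace $v$ by a $\gamma$-correction on its patch, with
  $\gamma=|\delta|/(16j^2)$; \ $j\gets j+1$.
 \EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{The global convergence theorem}
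Constants $c,C,q$ depend only on $G,\Omega,f,\Lambda$, on $r$, and on the
barrier when it is assumed. They never depend on $\nu$ or $v^0$. Let $v^n$ be
the vector after $n$ corrections. If only finitely many corrections occur, the
sequence is continued as a constant.

\begin{theorem}[Global convergence]\label{thm:global}
Under Assumption~\ref{ass:G}, let $\nu$ be finitely supported and let $v^0$ be
admissible.
\begin{enumerate}
\item[(i)] Phase $i$ of Algorithm~\ref{alg:outer} ends after at most $C2^i$
corrections, with $|M(v)-\nu|_1\le2^{-i}$.
\item[(ii)] Under Assumption~\ref{ass:B}, every phase ends after at most $C$
corrections. The iterates converge to a solution $v^\infty$ of
\eqref{eq:weak}, and for some $q\in(0,1)$,
\begin{equation}
 |M(v^n)-\nu|_1+\norm{u_{v^n}-u_{v^\infty}}_{L^1(\Omega)}
 +\norm{T_{v^n}-T_{v^\infty}}_{L^1(\Omega)}^2\le Cq^n.\label{eq:rate}
\end{equation}
\end{enumerate}
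\end{theorem}

By a \emph{transport problem} we mean the minimization over $\zeta\in\Kcal$ of
a Kantorovich functional
\begin{equation}
 \int_\Omega\max_y\bigl[-c(x,y)-\zeta_y\bigr]\dd\mu(x)+\Psi(\zeta)
 \label{eq:OT}
\end{equation}
with a given cost $c$. This is the convex dual of optimal transport from $\mu$
with a separable convex penalty on the second marginal.

\begin{theorem}[Reduction to optimal transport]\label{thm:reduction}
Under Assumption~\ref{ass:G}, there is $r_0>0$, independent of the target,
such that the following holds for each fixed $r\le r_0$. Let $\nu$ be finitely
supported, let $v^0$ be admissible, let $0<\eps<1/2$, and put
$L=\log(1/(\eps s\nu_{\min}))$. With the corrections of
Section~\ref{sec:transport}, Algorithm~\ref{alg:outer} reaches
$|M(v)-\nu|_1\le\eps$ after at most
\[
 CL/\eps\quad\text{transport problems in general},\qquad
 CL\log(1/\eps)\quad\text{under Assumption~\ref{ass:B}}.
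\]
Each of them need only be solved to accuracy $e^{-CL}$ in the objective value.
\end{theorem}

\begin{corollary}[Arbitrary targets]\label{cor:any}
Let $\nu$ be any probability measure on $\Lambda$, and let $0<\eps<1/2$.
Starting from any admissible guess, $C\eps^{-1}\log(1/\eps)$ transport
problems produce a potential $u_v$ whose illumination satisfies
\[
 W_1\bigl((T_v)_\#\mu,\nu\bigr)\le\eps
\]
in the Wasserstein distance. Under Assumption~\ref{ass:B}, $C\log^2(1/\eps)$
transport problems suffice.
\end{corollary}
\begin{proof}
Take a maximal $\eps$-separated set $\Lambda_N\subset\Lambda$, so that
$N\le C\eps^{-d}$. Move $\nu$ to the nearest points of $\Lambda_N$, and mix in
the uniform measure on $\Lambda_N$ with weight $\eps$. The new target is
within $C\eps$ of $\nu$ and has $s=\eps$, $\nu_{\min}\ge c\eps^{d+1}$. Apply
Theorem~\ref{thm:reduction}, and replace $\eps$ by $\eps/C$.
\end{proof}

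\section{Proof of global convergence}\label{sec:global}
We first show that corrections never create spare capacity. A flux identity
then bounds the mass they displace by a telescoping sum. A Lipschitz estimate
shows that this sum is of the order of the slack.

\subsection{Order properties}
Since $G_z<0$, the definition of the cells gives
\begin{equation}
 M_A(z)\le M_A(v)\ \text{ for }A=\{y:z_y>v_y\};\qquad
 M_y(z)\ge M_y(v)\ \text{ if }z\ge v,\ z_y=v_y.\label{eq:order}
\end{equation}
Also, an inequality of the form \eqref{eq:patch} on a box has a componentwise
meaning. We have $M_y\ge\partial_y\Psi$ if $z_y^*$ is above the lower end of
its interval, and $M_y\le\partial_y\Psi$ if it is below the upper end.

\begin{lemma}[Invariant range]\label{lem:order}
There are solutions $\vlo\le v^0\le\vhi$ of $M=\nu$ with values in $(-1,1)$.
If $\vlo\le v\le\vhi$, then every solution $z^*$ of \eqref{eq:patch} obeys the
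same bounds. With $k=z^*-v$,
\begin{equation}
 \bar e(z^*)\le\mathbf 1_{\{k=0\}}\bar e(v)\ \text{ on }\Lambda_N,\qquad
 e(z^*)\le\omega|k|\ \text{ and }\ M(z^*)\le4\omega\ \text{ on }P.
 \label{eq:step}
\end{equation}
In particular, \eqref{eq:step} holds at every step of
Algorithm~\ref{alg:outer}.
\end{lemma}
\begin{proof}
For $t\in(0,1)$, solve \eqref{eq:patch} on the box $v^0\le z\le1$ with
$\Psi=(1+t)\ip\nu z$. Wherever $z_y>v^0_y$, we have $M_y\ge(1+t)\nu_y$. Hence
$z$ equals $v^0$ somewhere. By \eqref{eq:adm}, a point with $z_y=1$ would then
have an empty cell. Thus $z<1$ and $M(z)\le(1+t)\nu$. A limit point as
$t\to0$ is a solution $\vhi\ge v^0$ that equals $v^0$ somewhere, and
\eqref{eq:adm} again gives $\vhi<1$.

Next use the box $-1\le z\le v^0$ with $\Psi=(1-t)\ip\nu z$. Some point has
$M_y>(1-t)\nu_y$, and there $z_y=v^0_y$. Its cell is nonempty, so
\eqref{eq:adm} gives $z>-1$ and hence $M(z)\ge(1-t)\nu$. A limit point is the
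required $\vlo$.

Let $\delta>0$. If $A=\{z^*>\vhi\}$ were nonempty, then $k>0$ on $A$, and
$M_A(z^*)>\nu(A)=M_A(\vhi)$. This contradicts \eqref{eq:order}. Hence
$z^*\le\vhi<1$, and $M(z^*)\le\beta+\omega k\le4\omega$ on $P$, with equality
in the first inequality where $k\ne0$. Where $k=0$, \eqref{eq:order} gives
$M_y(z^*)\ge M_y(v)$. This proves \eqref{eq:step}.

For $\delta<0$, the set $\{z^*<\vlo\}$ is empty in the same way. Hence
$M(z^*)\ge\beta+\omega k$ on $P$, with equality where $k\neq0$, and
$M_y(z^*)\le M_y(v)$ where $k=0$. In particular $M(z^*)\le\omega$, and
\eqref{eq:step} follows.
\end{proof}

\subsection{The flux identity}
Let $v\le\bar v$ in $I^{\Lambda_N}$. Put $k=\bar v-v$,
$h=u_v-u_{\bar v}\ge0$, and $T_t=T_{v+tk}$ for $0\le t\le1$. Evaluating the
envelopes at the two maximizers gives
\[
 c(1-t)k_{T_1}\le u_{v+tk}-u_{\bar v}\le C(1-t)k_{T_t}.
\]
Therefore, almost everywhere,
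\begin{equation}
 ck_{T_1}\le h\le Ck_{T_0},\qquad k_{T_t}\ge ck_{T_1}.\label{eq:hk}
\end{equation}

The sets $V_y=\{(x,t):T_t(x)=y\}$ partition $\Omega\times(0,1)$ up to a null
set. They have finite perimeter, because by \eqref{eq:twist} their boundaries
lie in finitely many smooth hypersurfaces. Up to an $\mathcal H^d$-null set,
the reduced boundary of $V_y$ inside the cylinder is the disjoint union of the
interfaces $\Sigma_{yy'}=\partial^*V_y\cap\partial^*V_{y'}$
\cite[Theorem~4.17]{AFP}.

On $V_y$ and its boundary, evaluate all quantities at $(x,y,v_y+tk_y)$, and set
$w=-G_zk_y\ge0$. On $\Sigma_{yy'}$, primes refer to $y'$, and we put
$\ell=|p'-p|$. There $G=G'$, and the outer normal of $V_y$ has direction
$(p'-p,\,w-w')$. Define
\[
 \dd\mm=f\,\bigl(\ell^2+|w-w'|^2\bigr)^{-1/2}\dd\mathcal H^d
\]
on the disjoint union of the $\Sigma_{yy'}$ over all ordered pairs. This finite
measure is invariant under exchanging $y$ and $y'$. We have
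$w=-\partial_tu_{v+tk}$ almost everywhere in the cylinder, and also for the
traces on its lateral boundary. In both places, $\int_0^1w\dd t=h$.

\begin{lemma}[Flux identity]\label{lem:flux}
Let $\varphi(x,y,z)$ and $X(x,y,z)$ be Lipschitz, and set
$\Phi(v)=\int\varphi(x,T_v,v_{T_v})\dd\mu$. Then
\begin{equation}
 \Phi(\bar v)-\Phi(v)=\int w\,\bigl[\varphi'-\varphi-X\cdot(p'-p)\bigr]\dd\mm
 -\int_0^1\!\!\int_{\partial\Omega}fw\,X\cdot\nn+R,\label{eq:flux}
\end{equation}
where $|R|\le C(\norm\varphi_{C^{0,1}}+\norm X_{C^{0,1}})\norm h_{L^1(\Omega)}$.
If $X=0$ and $\varphi$ depends only on $y$, then $R=0$. Moreover,
\begin{equation}
 \int\ell^2\dd\mm\le C,\qquad |M(\bar v)-M(v)|_1\le Cs^{-2}|k|_\infty.
 \label{eq:total}
\end{equation}
\end{lemma}
\begin{proof}
Apply the divergence theorem on $V_y$ to the field $(fwX,f\varphi)$, and sum
over $y$. The divergence is bounded by a multiple of $k_y$, hence of $w$, and
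its integral is $R$. The top and bottom of the cylinder give
$\Phi(\bar v)-\Phi(v)$. The interfaces give
\[
 \int\bigl[wX\cdot(p'-p)+\varphi\,(w-w')\bigr]\dd\mm
 =\int w\bigl[X\cdot(p'-p)+\varphi-\varphi'\bigr]\dd\mm
\]
by the symmetry of $\mm$. This proves \eqref{eq:flux}.

For the field $(fp,0)$, the interfaces give
$\int p\cdot(p'-p)\dd\mm=-\frac12\int\ell^2\dd\mm$, and all other terms are
bounded. Since $\ell\ge cs$ by \eqref{eq:twist}, the total mass of $\mm$ is at
most $Cs^{-2}$. The last estimate follows from \eqref{eq:flux} with $X=0$ and
arbitrary $\varphi(y)\in[-1,1]$.
\end{proof}

Define the \emph{displacement} of the ordered pair by
\[
 Q(v,\bar v)=\int w\ell^2\dd\mm+\norm h_{L^1(\partial\Omega)}
 +\norm h_{L^1(\Omega)}.
\]

\begin{lemma}[Displacement bounds]\label{lem:Q}
For every smooth compactly supported function $\chi$ of $y$,
\begin{equation}
 |\ip\chi{M(\bar v)-M(v)}|\le C\norm\chi_{C^2}\,Q(v,\bar v).\label{eq:chi}
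\end{equation}
Let $Q_1,\ldots,Q_J$ be the displacements of the consecutive pairs in any
increasing chain from $v$ to $\bar v$. Then $\sum_jQ_j\le C$. Under
Assumption~\ref{ass:B},
\begin{equation}
 \sum_jQ_j\le C\bigl(|M(\bar v)-M(v)|_1+\norm h_{L^1(\Omega)}\bigr).
 \label{eq:QB}
\end{equation}
\end{lemma}
\begin{proof}
When $G=G'$, Taylor's formula and \eqref{eq:twist} give
$p'-p=E(y'-y)+O(\ell^2)$. For $\varphi=\chi$ and $X=E^{-T}\nabla\chi$, the
bracket in \eqref{eq:flux} is therefore at most $C\norm\chi_{C^2}\ell^2$ in
absolute value. This proves \eqref{eq:chi}.

Now sum \eqref{eq:flux} along the chain. The left sides telescope, and the
nonnegative differences of potentials add up to $h$. For $\varphi=|p|^2$ and
$X=2p$, the bracket equals $\ell^2$. Since $\Phi$ and $h$ are bounded,
$\sum_jQ_j\le C$.

For the barrier, the interface and boundary terms are both positive, so
\[
 \sum_jQ_j\le C\bigl(|\Phi(\bar v)-\Phi(v)|+\norm h_{L^1(\Omega)}\bigr).
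\]
The barrier does not depend on $x$, so
$\Phi(v)=\sum_yM_y(v)\varphi(y,v_y)$. Hence
\[
 |\Phi(\bar v)-\Phi(v)|\le C|M(\bar v)-M(v)|_1+C\ip{M(\bar v)}k.
\]
The last term is at most $C\norm h_{L^1(\Omega)}$ by \eqref{eq:hk}.
\end{proof}

\subsection{A Lipschitz estimate}
\begin{proposition}\label{prop:stab}
Suppose Assumption~\ref{ass:B} holds. Let $v\le\bar v$ satisfy
$M_{\{k=0\}}(v)\ge1/8$ and $|M(\bar v)-M(v)|_1\le\varrho$, where $\varrho>0$.
Then
\[
 \norm h_{L^1(\Omega)}+\ip{M(v)}k\le C\varrho.
\]
\end{proposition}
\begin{proof}
Put $K(x)=k_{T_1(x)}$ and $S=\varrho+\int K\dd\mu$. Since $k\le2$,
\eqref{eq:hk} and \eqref{eq:QB} give
\begin{equation}
 \norm h_{L^1(\Omega)}\le C\ip{M(v)}k\le CS,\qquad
 \int k_y\ell^2\dd\mm\le CS.\label{eq:S}
\end{equation}
It remains to show that $S\le C\varrho$.

On $\Sigma_{yy'}$, abbreviate $k=k_y$ and $k'=k_{y'}$. Let $\int^+$ denote the
integral with respect to $\mm$ over the pairs with $k>k'$. Let $\phi$ be
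nondecreasing with $\phi(0)=0$, and write $[\phi]=\phi(k)-\phi(k')$. Identity
\eqref{eq:flux} with $X=0$ gives $\int^+[\phi](w-w')\le\varrho\sup\phi$. By
\eqref{eq:twist}, $|G_z-G_z'|\le C\ell$, so $w-w'\ge c(k-k')-C\ell k'$ on these
pairs. Hence
\begin{equation}
 \int^+[\phi]\,(k-k')\le C\varrho\sup\phi+C\int^+[\phi]\,\ell k'.
 \label{eq:energy}
\end{equation}

The variation in $x$ of $(x,t)\mapsto\phi(k_{T_t(x)})$ is at most
$C\int^+[\phi]\ell$. For each $t$, this function vanishes on the set
$\{k_{T_0}=0\}$, which has $\mu$-measure at least $1/8$. Apply the
Sobolev--Poincar\'e inequality in $BV(\Omega)$ for almost every $t$, integrate
in $t$, and use $k_{T_t}\ge cK$. This gives
\begin{equation}
 \norm{\phi(cK)}_{L^{d/(d-1)}(\mu)}\le C\int^+[\phi]\,\ell.\label{eq:sob}
\end{equation}

First take $\phi(k)=k/(k+\varrho)$ in \eqref{eq:energy}, and put
$\xi=(k-k')/\sqrt{(k+\varrho)(k'+\varrho)}$. Dividing by $\varrho$ gives
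$\int^+\xi^2\le C+C\int^+\xi\ell$. By \eqref{eq:total}, both $\int^+\xi^2$ and
$\int^+\xi\ell$ are bounded. Since
$\log\frac{k+\varrho}{k'+\varrho}\le\xi$, inequality \eqref{eq:sob} for the
function $\log(1+k/\varrho)$ yields
\begin{equation}
 \mu\{K>H\varrho\}\le C/\log(1+cH),\qquad H>0.\label{eq:log}
\end{equation}

Next take $\phi(k)=\min\{(k-\lambda)_+,\lambda\}$ with $\lambda>0$. Then
$[\phi]\le k-k'$, and $[\phi]\ne0$ only if $k>\lambda$ and $k'<2\lambda$. By
\eqref{eq:S}, $\int_{\{k>\lambda\}}\ell^2\dd\mm\le CS/\lambda$. Young's
inequality in \eqref{eq:energy} gives $\int^+[\phi]^2\le C\lambda S$, and
Cauchy--Schwarz gives $\int^+[\phi]\ell\le CS$. Thus \eqref{eq:sob} shows
\[
 \lambda\,\mu\{cK>2\lambda\}^{(d-1)/d}\le CS\qquad\text{for all }\lambda>0.
\]
This weak-type bound implies $\int_AK\dd\mu\le CS\mu(A)^{1/d}$ for every
measurable set $A$. Together with \eqref{eq:log},
\[
 S\le(1+H)\varrho+CS\,\bigl(\log(1+cH)\bigr)^{-1/d}.
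\]
A sufficiently large constant $H$ absorbs the last term.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:global}]
Consider one correction. Let $\chi$ be a smooth cutoff with values in $[0,1]$,
equal to one on $B_{r/2}(y_0)$ and supported in $B_r(y_0)$. The choice of
center gives $\ip\chi{e(v)}\ge c|e(v)|_1$. Since
$e-\bar e=\varsigma(M-\beta)$, \eqref{eq:step} and \eqref{eq:balance} give
\begin{align*}
 \ip\chi{e(v)}&=\ip\chi{e(z^*)}+\ip\chi{\bar e(v)-\bar e(z^*)}
 +\varsigma\ip\chi{M(v)-M(z^*)}\\
 &\le\ip\omega{|z^*-v|}+|e(v)|_1-|e(z^*)|_1+|\ip\chi{M(v)-M(z^*)}|.
\end{align*}
Replacing $z^*$ by $v^+$ costs at most $C\gamma$. Let $Q$ be the displacement
between $v$ and $v^+$, taken in increasing order. If $\delta<0$, then
$\omega\le\nu+M(v)$, and $\ip{M(v)}{|v^+-v|}\le CQ$ by \eqref{eq:hk}. Using
\eqref{eq:chi}, we obtain for either sign
\[
 c|e(v)|_1\le|e(v)|_1-|e(v^+)|_1+\ip\nu{|v^+-v|}+CQ+C\gamma.
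\]

Let $v^{(0)},\ldots,v^{(J)}$ be the first iterates of a phase, and put
$k=v^{(J)}-v^{(0)}$. They form a monotone chain. The tolerances $\gamma$ add up
to at most $|\delta|/8$, and $|e|_1>|\delta|/16$ before each correction.
Summation gives
\begin{equation}
 J|\delta|\le C\Bigl(|e(v^{(0)})|_1+\ip\nu{|k|}+\sum_jQ_j+|\delta|\Bigr).
 \label{eq:count}
\end{equation}
The right side is bounded by Lemma~\ref{lem:Q}, so $J\le C/|\delta|$. At the
end of the phase,
$|M-\nu|_1=2|(\varsigma(M-\nu))_+|_1\le2(|\delta|+|e|_1)\le3|\delta|$. This
proves (i).

For (ii), it suffices to consider a phase $i\ge1$, so that $|\delta|\le1/32$.
The previous phase had slack $-2\delta$. Its stopping rule shows
\[
 \bar e(v^{(0)})\le3|\delta|\nu+b,\qquad b\ge0,\quad|b|_1\le|\delta|/8.
\]
Let $A=\{k=0\}$. By induction, \eqref{eq:step} and \eqref{eq:gamma} give
$\bar e(v^{(J)})\le\mathbf 1_A\bar e(v^{(0)})+b'$, with
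$|b'|_1\le|\delta|/8$. In view of \eqref{eq:balance},
\[
 |\delta|\le|\bar e(v^{(J)})|_1\le3|\delta|\,\nu(A)+|\delta|/4.
\]
Hence $\nu(A)\ge1/4$, and throughout the phase
\begin{equation}
 |M-\nu|_1\le|e|_1+|\bar e|_1+|\delta|=2|\bar e|_1\le7|\delta|.
 \label{eq:during}
\end{equation}
In particular, $M_A\ge1/8$ at both ends of the chain.

Proposition~\ref{prop:stab} now applies with $\varrho=14|\delta|$. Together
with \eqref{eq:during} and \eqref{eq:QB}, it gives
\begin{equation}
 \norm{u_{v^{(J)}}-u_{v^{(0)}}}_{L^1(\Omega)}+\ip\nu{|k|}+\sum_jQ_j
 \le C|\delta|.\label{eq:phase}
\end{equation}
Thus \eqref{eq:count} yields $J\le C$.

It follows that $v^n$ occurs in a phase $i\ge n/C-1$. Summing
\eqref{eq:phase} over the phases shows that $v^n$ converges, and
\eqref{eq:during} shows that the limit solves $M=\nu$. These estimates bound
the first two terms of \eqref{eq:rate}. Finally, the potentials are uniformly
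Lipschitz and semiconvex on $\R^d$, so their Hessians are measures of bounded
mass in $\Omega$. For $h=u_{v^n}-u_{v^\infty}$, interpolation gives
$\norm{\nabla h}_{L^1}^2\le C\norm h_{L^1}$. By \eqref{eq:twist},
$|T_{v^n}-T_{v^\infty}|\le C(|h|+|\nabla h|)$, which bounds the third term.
\end{proof}

\section{Optimal transport approximation}\label{sec:transport}
The patch problem \eqref{eq:patch} is still a GJE, and the patch may contain
any number of target points. We now solve it by freezing the cost.

Define a normalized generator $\widehat G$, depending on the center $y_0$, by
\begin{equation}
 G\bigl(x,y_0,-\tfrac45\widehat G(x,y,z)\bigr)=G(x,y,z).
\end{equation}
For each $x$, $\widehat G$ is an increasing function of $G$. It therefore
defines the same cells and the same masses. By construction,
$\widehat G(x,y_0,z)=-\frac54z$.

For $z\in\Kcal$, let $g^z$ be the family of functions
$g^z_y=\widehat G(\cdot,y,z_y)$, and put
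\begin{equation}
 J_z(\zeta)=\int_\Omega\max_y\bigl[g^z_y+z_y-\zeta_y\bigr]\dd\mu+\Psi(\zeta).
\end{equation}
This is \eqref{eq:OT} with the frozen cost $c(x,y)=-g^z_y(x)-z_y$.

\begin{algorithm}[H]
\caption{Patch correction by optimal transport}\label{alg:inner}
\begin{algorithmic}[1]
\Require Vector $v$, slack $\delta$, center $y_0$, step count $m$, tolerances
$\eta,\rho$.
\State $z^0\gets v$.
\For{$l=0,\ldots,m-1$}
 \State Find $\zeta\in\Kcal$ with $J_{z^l}(\zeta)\le\min_\Kcal J_{z^l}+\eta$.
 \State $z^{l+1}\gets(z^l+\zeta)/2$.
\EndFor
\State \textbf{return} $v^+=v+\varsigma\,(|z^m-v|-\rho)_+$.
\end{algorithmic}
\end{algorithm}

\begin{remark}[Inner solvers]
A subgradient of $J_z$ is $\nabla\Psi$ minus the vector of cell masses for the
frozen cost, so any convex solver can be used in line 3. Vaidya's cutting
plane method \cite{Vaidya} needs $O(N\log(N/\eta))$ evaluations of $J_z$ and a
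subgradient. Under Assumption~\ref{ass:B}, Theorem~\ref{thm:reduction} then
solves the GJE with $O(NL^2\log(1/\eps))$ such evaluations.

One can also keep a single fixed Poisson matrix, in the spirit of \cite{ZZ}.
Let $\Pi$ be the componentwise projection onto $\Kcal$. Since $J_z$ is
$5$-Lipschitz on $\Kcal$ for $|\cdot|_1$, the function
$J_z(\Pi\zeta)+5|\zeta-\Pi\zeta|_1$ is a convex Lipschitz extension with the
same minimum. Averaged subgradient descent on it, preconditioned by any fixed
positive definite matrix $\mathsf P$, reaches accuracy $\eta$ in
$O(N^2\operatorname{cond}(\mathsf P)\eta^{-2})$ steps. This gives a globally
convergent Poisson iteration for every nondegenerate generator, although with
a large polynomial bound.
\end{remark}

\section{Convergence of the transport iteration}\label{sec:inner}
In this section, constants are independent of $r$. We assume
$\vlo\le v\le\vhi$ and fix a solution $z^*$ of \eqref{eq:patch}.

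\subsection{The contraction theorem}
\begin{theorem}\label{thm:inner}
There is $r_0>0$, depending only on $G,\Omega,f,\Lambda$, such that for
$r\le r_0$ the iterates of Algorithm~\ref{alg:inner} satisfy
\[
 |z^m-z^*|_\omega^2\le C(3/4)^m+8\eta.
\]
\end{theorem}

The quantity that contracts is a duality gap. For a family $a=(a_y)$ of
functions indexed by $\Lambda_N$, write $u^a=\max_ya_y$ and $D^a_y=u^a-a_y$.
With $T=T_{z^*}$, set
\[
 \Gamma(a)=\int_\Omega D^a_{T(x)}(x)\dd\mu(x)\ge0.
\]
In particular, $\Gamma(g^{z^*})=0$.

\subsection{A weighted inequality for envelopes}
\begin{lemma}\label{lem:weighted}
Let $a_y$ be finitely many $C^2$ functions on $\R^d$ with
$|\nabla a_y|,|\nabla^2a_y|\le A$, and let $u=\max_ya_y$. For every Lipschitz
function $w\ge0$ on $\Omega$,
\[
 \int_\Omega\max_y\bigl[w\,|\nabla a_y-\nabla u|-(u-a_y)\bigr]\dd x
 \le C_\Omega A\,\norm{w^2}_{W^{1,1}(\Omega)}.
\]
\end{lemma}
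\begin{proof}
Let $u$ be differentiable at $x$. For $t>0$ and a signed coordinate vector
$\mathbf e=\pm\mathbf e_i$,
\[
 u(x+t\mathbf e)\ge a_y+t\nabla a_y\cdot\mathbf e-\tfrac A2t^2,\qquad
 u(x-t\mathbf e)\ge u-t\nabla u\cdot\mathbf e-\tfrac A2t^2,
\]
with the right sides evaluated at $x$. Adding these gives
\[
 t|\partial_ia_y-\partial_iu|-(u-a_y)\le
 \sigma_{t,i}:=u(x+t\mathbf e_i)+u(x-t\mathbf e_i)-2u(x)+At^2.
\]
Taking a maximizing $y$ shows that $\sigma_{t,i}\ge0$. Moreover,
$\sigma_{t,i}=t^2(\partial_ib+A)$, where
\[
 b(x)=t^{-2}\int_0^t\bigl[u(x+\tau\mathbf e_i)-u(x-\tau\mathbf e_i)\bigr]\dd\tau,
 \qquad|b|\le A.
\]
Integration by parts and the trace inequality give
$\int_\Omega\psi\,\sigma_{t,i}\le CAt^2\norm\psi_{W^{1,1}}$ for Lipschitz
$\psi$.

For $\lambda\in2^{\mathbb Z}$, take $t=2\sqrt d\,\lambda$ and
$\psi_\lambda=\min\{1,(2w/\lambda-1)_+\}$. On $\{\lambda<w\le2\lambda\}$, the
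integrand in the lemma is at most $\psi_\lambda\sum_i\sigma_{t,i}$. It vanishes
where $w=0$. The integral is therefore at most
$CA\sum_\lambda\lambda^2\norm{\psi_\lambda}_{W^{1,1}}$. The proof is completed
by the pointwise bounds $\sum_\lambda\lambda^2\psi_\lambda\le Cw^2$ and
$\sum_\lambda\lambda^2|\nabla\psi_\lambda|\le Cw|\nabla w|$.
\end{proof}

\subsection{Nonlinear estimates}
The functional $\Gamma$ is convex. The next lemma shows that it remains almost
convex for combinations whose weights vary with $x$ and $y$. This variation is
what distinguishes a GJE from optimal transport.

\begin{lemma}[Approximate convexity]\label{lem:mix}
Let $z,\zeta\in\Kcal$, $\kappa=\zeta-z$, and $a=g^z$. Consider either of the
cases
\begin{align*}
 \text{\rm(1)}\quad&b=g^\zeta,&&\bar a=g^z-\kappa,&&\lambda_0=4/5;\\
 \text{\rm(2)}\quad&b=g^z-\kappa,&&\bar a=g^{z+\kappa/2},&&\lambda_0=5/8.
\end{align*}
For sufficiently small $r$,
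\[
 \Gamma(\bar a)\le(1-\lambda_0)\Gamma(a)+\lambda_0\Gamma(b)
 +C\sqrt r\,\bigl(\Gamma(a)+\Gamma(b)+|\kappa|_\omega^2\bigr).
\]
\end{lemma}
\begin{proof}
Put $h=u^b-u^a$. The functions $h$, $D^a_y$, and $D^b_y$ are uniformly bounded.

\emph{Step 1: the gaps control $h$.} In both cases,
\[
 |h|\le D^a_T+D^b_T+C|\kappa_T|,\qquad
 |\nabla h|\le|\nabla a_T-\nabla u^a|+|\nabla b_T-\nabla u^b|+C|\kappa_T|.
\]
Here $\nabla a_T$ means $\nabla a_y$ evaluated at $y=T(x)$. Since $\kappa$
vanishes off $P$, \eqref{eq:step} gives
$\int\kappa_T^2\dd\mu\le4|\kappa|_\omega^2$. Lemma~\ref{lem:weighted} with
$w=\epsilon|h|$ gives
\[ \int_\Omega|h|\,|\nabla a_T-\nabla u^a|\dd x
 \le C\epsilon^{-1}\Gamma(a)+C\epsilon\norm{h^2}_{W^{1,1}},
\]
and the same holds for $b$. For a small fixed $\epsilon$, the last term can be
absorbed, and we obtain
\begin{equation}
 \norm{h^2}_{W^{1,1}}\le C\bigl(\Gamma(a)+\Gamma(b)+|\kappa|_\omega^2\bigr).
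 \label{eq:hardy}
\end{equation}

\emph{Step 2: the weights.} For $y\in B_r(y_0)$, the derivatives of
$\widehat G+\frac54z$ in $(x,z)$ of orders one and two are $O(r)$. In
particular,
\begin{equation}
 |\nabla a_y|+|\nabla^2a_y|\le Cr\qquad\text{for }y\in P.\label{eq:small}
\end{equation}
For $y\in P$ we have $\bar a_y=(1-\lambda_y)a_y+\lambda_yb_y$, where
respectively
\[
 \lambda_y=\Bigl(-\int_0^1\widehat G_z(x,y,z_y+t\kappa_y)\dd t\Bigr)^{-1}
 \quad\text{or}\quad
 \lambda_y=-\frac12\int_0^1\widehat G_z(x,y,z_y+\tfrac t2\kappa_y)\dd t.
\]
Thus $\lambda_y=\lambda_0+O(r)$. As a function of $(y,z_y,\kappa_y)$, the
weight is $C$-Lipschitz in the first variable and $Cr$-Lipschitz in the other
two. For fixed $x$, the pair $(z_y,\kappa_y)$ is a Lipschitz function of
$(y,a_y,b_y)$. Hence, for $y,y'\in P$,
\[
 |\lambda_y-\lambda_{y'}|\le C|y-y'|+Cr\bigl(|a_y-a_{y'}|+|b_y-b_{y'}|\bigr).
\]
For $x\in\overline\Omega$, the matrix $\widehat G_{xy}(x,y_0,z)$ is a positive
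multiple of $E(x,y_0,z)$, and is uniformly invertible. Since
$\widehat G_{xz}=O(r)$, for small $r$ we get
$|y-y'|\le C|\nabla a_y-\nabla a_{y'}|+Cr|a_y-a_{y'}|$. Consequently,
\begin{equation}
 |\lambda_y-\lambda_{y'}|\le C_1|\nabla a_y-\nabla a_{y'}|
 +Cr\bigl(D^a_y+D^a_{y'}+D^b_y+D^b_{y'}\bigr).\label{eq:lambda}
\end{equation}

\emph{Step 3: the gap of $\bar a$.} Off $P$ the three families coincide, so
$\bar a_y=(1-\lambda_y)a_y+\lambda_yb_y$ holds there with any weight. For every
$y$,
\begin{equation}
 \bar a_y-\bar a_T=(\lambda_y-\lambda_T)h
 -(1-\lambda_y)D^a_y-\lambda_yD^b_y+(1-\lambda_T)D^a_T+\lambda_TD^b_T.
 \label{eq:mixid}
\end{equation}
If $y$ or $T$ lies outside $P$, choose the free weights so that
$\lambda_y=\lambda_T=\lambda_0+O(r)$. The first term then vanishes.

If both lie in $P$, put $u_P=\max_{y\in P}a_y\le u^a$ and
\[
 \mathcal M=\max_{y\in P}\bigl[C_1r^{-1/2}|h|\,|\nabla a_y-\nabla u_P|
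 -(u_P-a_y)\bigr]\ge0.
\]
Then
$C_1|h|\,|\nabla a_y-\nabla a_T|\le\sqrt r\,(D^a_y+D^a_T+2\mathcal M)$. Insert
this and \eqref{eq:lambda} into \eqref{eq:mixid}. For small $r$, the total
coefficients of $D^a_y$ and $D^b_y$ remain negative. Maximizing over $y$ gives
\[
 D^{\bar a}_T\le(1-\lambda_0+C\sqrt r)D^a_T+(\lambda_0+C\sqrt r)D^b_T
 +2\sqrt r\,\mathcal M.
\]
By \eqref{eq:small}, Lemma~\ref{lem:weighted} applies to the family
$(a_y)_{y\in P}$ with $A=Cr$ and $w=C_1r^{-1/2}|h|$. It yields
$\int\mathcal M\dd\mu\le C\norm{h^2}_{W^{1,1}}$. Now integrate and use
\eqref{eq:hardy}.
\end{proof}

\subsection{Proof of the reduction theorem}
\begin{proof}[Proof of Theorem~\ref{thm:inner}]
For $z\in\Kcal$, set
\[
 B(z)=\Psi(z)-\Psi(z^*)-\ip{M(z^*)}{z-z^*},\qquad
 \Delta(z)=\Gamma(g^z)+B(z).
\]
The function $B$ is convex, and \eqref{eq:patch} gives
$B(z)\ge\frac12|z-z^*|_\omega^2$. Since
$\int\zeta_T\dd\mu=\ip{M(z^*)}\zeta$,
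\[
 J_z(\zeta)=\Gamma(g^z+z-\zeta)+B(\zeta)+\text{a term independent of }\zeta.
\]

Let $\zeta$ be an $\eta$-minimizer of $J_z$, and put
$\widetilde\Delta=\Gamma(g^z+z-\zeta)+B(\zeta)$. Compare $\zeta$ with $z^*$,
and apply case (1) of Lemma~\ref{lem:mix} to the pair $z,z^*$. Because
$\Gamma(g^{z^*})=B(z^*)=0$,
\[
 \widetilde\Delta\le\Gamma(g^z+z-z^*)+\eta
 \le\bigl(\tfrac15+C\sqrt r\bigr)\Delta(z)+\eta.
\]
Also $|\zeta-z|_\omega^2\le4(\Delta(z)+\widetilde\Delta)$. Case (2) and the
convexity of $B$ give
\[
 \Delta\Bigl(\frac{z+\zeta}2\Bigr)
 \le\bigl(\tfrac12+C\sqrt r\bigr)\Delta(z)
 +\bigl(\tfrac58+C\sqrt r\bigr)\widetilde\Delta
 \le\tfrac34\Delta(z)+\eta,
\]
provided $r$ is small. Since $\Delta(z^0)\le C$, iteration yields
$\Delta(z^m)\le C(3/4)^m+4\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Given $\gamma$, run Algorithm~\ref{alg:inner} with
\[
 \rho=cs^2\gamma,\qquad\eta=\nu_{\min}\rho^2/16,\qquad
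 m=\lceil C\log(1/\eta)\rceil.
\]
Since $\omega\ge\nu$, Theorem~\ref{thm:inner} gives $|z^m-z^*|_\infty\le\rho$.
The output $v^+$ therefore lies between $v$ and $z^*$, within $2\rho$ of $z^*$.
By \eqref{eq:total}, it is a $\gamma$-correction if $c$ is small.

By Theorem~\ref{thm:global}, the error is at most $\eps$ after the phases
$i\le\lceil\log_2(1/\eps)\rceil$. They contain at most $C/\eps$ corrections,
and at most $C\log(1/\eps)$ under Assumption~\ref{ass:B}. Each of these
corrections has $\gamma\ge c\eps^3$. Hence $\eta\ge e^{-CL}$ and $m\le CL$,
with constants that now depend on the fixed radius $r$.
\end{proof}

\section{Barriers and optical examples}\label{sec:examples}

\subsection{Generators satisfying Loeper's condition}
Let $\mathcal C$ be the compact set of triples $(x,u,p)$ such that
$x\in\overline\Omega$ and $p$ lies on a segment between two slopes
$G_x(x,y,z)$ and $G_x(x,y',z')$ with $G=G'=u$. Here
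$(y,z),(y',z')\in\Lambda\times I$. As is usual in the regularity theory,
suppose that $G$ is nondegenerate on a set large enough for the following two
properties. The contact equations $G=u$, $G_x=p$ have a smooth solution
$(Y,Z)(x,u,p)$ near $\mathcal C$, and $G_z<0$, $\det E\ne0$ at $(x',Y,Z)$ for
all $x'\in\overline\Omega$. Put
\[
 F_{x'}(x,u,p)=G(x',Y,Z).
\]

Loeper's maximum principle, the synthetic form of the weak MTW condition,
states that $F_{x'}$ is quasiconvex in $p$ \cite{Loeper,Rankin}. The vector
$\nabla_pF_{x'}$ is a positive multiple of the initial velocity of the
$G$-segment from $x$ to $x'$, that is, of the straight segment in the
coordinates $G_y/G_z$. Thus, if $\Omega$ is $G$-convex with respect to these
pairs $(Y,Z)$, every interior point $\bar x$ satisfies
\begin{equation}
 \nabla_pF_{\bar x}\cdot\nn\le-c<0\quad\text{on }\mathcal C,
 \text{ for a.e.\ }x\in\partial\Omega.\label{eq:star}
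\end{equation}
Only this star-shapedness is needed.

\begin{proposition}\label{prop:loeper}
Loeper's maximum principle and \eqref{eq:star} imply Assumption~\ref{ass:B}.
\end{proposition}
\begin{proof}
Define $\psi(y,z)=\max_{x'}[G(x',y,z)-\frac A2|x'-\bar x|^2]$, where $x'$
ranges over a small closed ball about $\bar x$. For large $A$, the maximizer
$x'$ is unique, smooth in $(y,z)$, and within $C/A$ of $\bar x$. Regard $\psi$
as a function of $p$ through $(Y,Z)$. Then $\nabla_p\psi=\nabla_pF_{x'}$, which
satisfies \eqref{eq:star} with $c/2$ in place of $c$. Also,
\[
 \nabla_p^2\psi(\xi,\xi)=\nabla_p^2F_{x'}(\xi,\xi)+(A-G_{xx})^{-1}b\cdot b,
 \qquad b=(\xi\cdot\nabla_p)\,G_x(x',Y,Z),
\]
where $x'$ is held fixed in the derivatives on the right.

Suppose that $\xi\ne0$ and $\nabla_p\psi\cdot\xi=0$. The first term is
nonnegative by quasiconvexity. The map $(y,z)\mapsto(G,G_x)(x',y,z)$ is a local
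diffeomorphism, and the derivative of its first component along $\xi$
vanishes. Hence $b\ne0$, and the second term is positive. By compactness,
$\varphi=e^{H\psi}$ is uniformly convex in $p$ on $\mathcal C$ for large $H$.
Take $X=\nabla_p\varphi$.
\end{proof}

\subsection{Near-field reflectors}
\begin{proposition}\label{prop:quadric}
Let $\Omega=B_R(0)$ and $G=a|x|^2+b\cdot x+c$, where $a,b,c$ depend on $(y,z)$
and $|b|^2-4ac$ equals a constant $k_0\ge0$. If $G$ is everywhere positive or
everywhere negative on $\overline\Omega\times\Lambda\times I$, then
Assumption~\ref{ass:B} holds.
\end{proposition}
\begin{proof}
In terms of $u=G$ and $p=G_x$,
\[
 a=\frac{|p|^2-k_0}{4u},\qquad c=u-p\cdot x+a|x|^2.
\]
We take $X=\nabla_p\varphi$ and let $\epsilon>0$ be small.

If $G<0$, set $\varphi=c-(R^2+\epsilon)a$. This is a uniformly convex quadratic
in $p$, and $X=-x+O(\epsilon)$ on $\partial\Omega$.

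If $G>0$, set $\varphi=c+\epsilon a$. This is again uniformly convex in $p$,
and on $\partial\Omega$,
\[
 X\cdot x=-R^2\,\frac{2c+b\cdot x}{2u}+O(\epsilon).
\]
Here $c=G(0,y,z)>0$. If $2c+b\cdot x$ vanished somewhere in $\overline\Omega$,
then $\overline\Omega$ would contain the point $-2cb/|b|^2$. There
$G=-ck_0/|b|^2\le0$, which is impossible. Hence $X$ points strictly inward.
\end{proof}

Assumption~\ref{ass:B} is unchanged if $G$ is replaced by a smooth function
$\Theta(x,G)$ with $\partial_G\Theta>0$, since this only rescales $p'-p$. The
proposition therefore covers both standard near-field reflectors with a
circular aperture and a planar receiver.

For a parallel beam, the supporting paraboloids are
$G=\frac1{2z}-\frac z2|x-y|^2$, before rescaling $z$. Here $k_0=1$, and $G>0$
means that the mirror lies above the receiver.

For a point source, an ellipsoid with foci $0$ and $\mathbf y$ and optical path
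$\mathsf L$ has radius $\rho$ in the unit direction $\mathbf x$, where
\[
 \frac1\rho=\frac{2(\mathsf L-\mathbf x\cdot\mathbf y)}
 {\mathsf L^2-|\mathbf y|^2}.
\]
If $\mathbf y$ lies in the plane $\mathbf y\cdot\mathbf e=H\neq0$, with
$|\mathbf e|=1$, then
\[
 \frac1\rho-\frac{\mathbf x\cdot\mathbf e}H=\alpha-\mathbf b\cdot\mathbf x,
 \qquad|\mathbf b|^2-\alpha^2=H^{-2}.
\]
Use stereographic coordinates $x$ centered on the source cap, and multiply by
$1+|x|^2$. The result has the form in Proposition~\ref{prop:quadric} with
$k_0=4/H^2$. It has a fixed sign when the supporting ellipsoids over the
aperture stay on one side of the receiver plane.

In each case a mirror can be built as an upper or a lower envelope. The second
choice corresponds to the generator $-G(x,y,-z)$, and
Proposition~\ref{prop:quadric} covers both. When $G<0$, the matrix
$G_{xx}=\frac{|p|^2-k_0}{2u}\,\mathrm{Id}$ is strictly concave in $p$. The MTW
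condition then fails at every point, yet the iteration converges geometrically.

\section{Conclusion}\label{sec:conclusion}
The second boundary value problem for a nondegenerate generator can be solved
from any admissible initial guess by convex transport problems alone. The
target measure is arbitrary, and no regularity or knowledge of the solution is
used. With a barrier, the rate is geometric and independent of the target, and
$O(\log^2(1/\eps))$ transport problems give accuracy $\eps$.

Some questions remain. Without a barrier we obtain only an algebraic rate, and
we do not know whether a uniform geometric rate can fail. The results do not
show that the unmodified iteration of \cite{ZZ} converges globally. Finally,
the constants have not been optimized, and the patch size needed in practical
optical designs has yet to be tested numerically.

\end{document}
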